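\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,times}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\DeclareMathOperator{\ch}{ch}

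\title{Local Minkowski units in arbitrary Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Lim gave a cohomological criterion for the existence of a local Minkowski unit at $p$ when the Galois group is a cyclic $p$-group times a group of order prime to $p$ and no infinite place ramifies. We give a cohomological criterion with no hypothesis on the group or on the infinite places, which also covers $S$-units. For ordinary units we obtain a second criterion, equally general, in terms of norms of units and class numbers of subfields. It extends a theorem of Burns from abelian extensions to all Galois extensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a Galois extension $K/k$ of number fields with group $G$. Write $U_K$ for the unit group of $K$ and $\mu_K$ for its torsion subgroup, and put $E_K=U_K/\mu_K$ and $\EE_K=\Z_p\otimes E_K$. If no infinite place ramifies in $K/k$, then by the theorem of Dirichlet and Herbrand $\EE_K$ spans the same $\Q_p$-representation as
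\begin{equation}\label{standard}
\Z_p[G]/(\tr_G)\oplus\Z_p[G]^{r_k},
\end{equation}
where $\tr_G=\sum_{g\in G}g$ and $r_k$ is the rank of $U_k$. One would like to know when the two lattices are isomorphic. For $r_k=0$ this asks for a \textit{local Minkowski unit} at $p$, that is, a unit whose conjugates generate a subgroup of $E_K$ of finite index prime to $p$.

The answers for dihedral and certain metacyclic groups \cite{Moser, Mars} rest on a classification of lattices, which is available for very few groups. Arithmetic does not shorten the list of candidates: for $p$-groups of odd order, Kataoka and Ozaki \cite{KO} realize every lattice with an admissible character as a unit lattice, up to free summands. Using Fr\"ohlich's theory of factor equivalence \cite{Frohlich}, Burns \cite[Thm.~3]{Burns} found a criterion in terms of cohomology and class numbers for all \emph{abelian} $G$ when $r_k=0$. For non-abelian $G$, Bouazzaoui and Lim \cite[Thm.~A]{BL} obtained the corresponding class number relations as necessary conditions. Groups with cyclic Sylow $p$-subgroups can also be approached through Yakovlev's diagrams \cite{Yakovlev, Torzewski, BLM}.

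Recently Lee and Lim \cite[Thm.~1]{LL} treated $G=P\times H$, with $P$ a cyclic $p$-group and $p\nmid|H|$. They proved that $\EE_K$ is isomorphic to \eqref{standard} exactly when $H^1(P,E_K)\cong\Z/|P|\Z$. They also suggested \cite[\S3.2]{LL} that for $G=P\rtimes H$ the answer might be read from the $G/P$-module $H^1(P,E_K)$.

\vskip 7pt

In this paper we remove all the hypotheses of that theorem. Let $S$ be a finite set of places of $k$ containing the set $S_\infty$ of infinite places, and let $\Sigma$ be the set of places of $K$ above $S$. Define $\EE_{K,S}$ as above from the $S$-units of $K$, and put $\sigma=\sum_{w\in\Sigma}w\in\Z_p[\Sigma]$. We study the isomorphism of $\Z_p[G]$-lattices
\begin{equation}\label{isoM}\tag{M}
\EE_{K,S}\cong\Z_p[\Sigma]/\Z_p\sigma .
\end{equation}
Its two sides always span the same representation. If $S=S_\infty$ and no infinite place ramifies, the right-hand side is \eqref{standard}. If $S=S_\infty$, $k=\Q$ and $K$ is imaginary, then \eqref{isoM} says that $\EE_K$ has a generator fixed by a complex conjugation.

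Since \eqref{isoM} always holds when $p\nmid|G|$, we assume that $p$ divides $|G|$. Let $P$ be a Sylow $p$-subgroup of $G$. For $H\le G$ and $w\in\Sigma$, let $H_w$ be the stabilizer of $w$ in $H$. Let $\QQ$ be the set consisting of $P$ and of the subgroups of index $p$ in $P$ that contain every $P_w$.

\begin{introthm}\label{theo-coh}
Let $K/k$ and $S$ be arbitrary.
\begin{enumerate}
\item Suppose that $p\nmid|G_w|$ for all $w\in\Sigma$. Then \eqref{isoM} holds if and only if $\Hh^{-1}(P,\EE_{K,S})$ is cyclic and $N_G(P)$ acts trivially on it.
\item Suppose that $p$ divides some $|G_w|$. Then \eqref{isoM} holds if and only if there are classes $\xi_w\in\Hh^0(G_w,\EE_{K,S})$, with $\xi_{gw}=g\xi_w$ for all $g\in G$ and $w\in\Sigma$, such that
\begin{equation}\label{seq-xi}
\Z\xrightarrow{\ \mathrm{diag}\ }\bigoplus_{w\in Q\backslash\Sigma}\Z/|Q_w|\Z\longrightarrow\Hh^0(Q,\EE_{K,S})\longrightarrow0
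\end{equation}
is exact for each $Q\in\QQ$. The second map sends the generator $1$ at $w$ to $\cores^Q_{Q_w}\res^{G_w}_{Q_w}\xi_w$.
\end{enumerate}
\end{introthm}

For ordinary units, part (i) applies whenever $p$ is odd or no infinite place ramifies. Its condition on $N_G(P)$ can be omitted if $p=2$ or if $G$ has a normal $p$-complement, and this recovers \cite[Thm.~1]{LL}. For cyclic $P$, part (i) says that \eqref{isoM} holds exactly when $H^1(P,E_K)\cong\Hom(P,\Q/\Z)$ as $N_G(P)$-modules. This confirms the suggestion of Lee and Lim, without assuming that $P$ is normal (Corollary~\ref{coro-coh}). Both the normalizer and the passage from degree $1$ to degree $-1$ are needed in general (Example~\ref{exam-148} and Proposition~\ref{prop-H1}).

\vskip 7pt

We next turn to ordinary units and to a criterion in classical invariants. For $D\le H\le G$ and a $G$-module $M$, let $\tr_{H/D}\colon M^D\to M^H$ be the relative norm. For a $p$-subgroup $Q$ and $M=\EE_K$, consider the following condition.
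\begin{itemize}
\item[$(\mathrm N_Q)$] For every proper subset $I$ of $Q\backslash\Sigma$, the image of $\sum_{w\in I}\tr_{Q/Q_w}(M^{Q_w})$ in $M^Q/pM^Q$ has dimension at least $|I|$.
\end{itemize}
If $Q$ acts freely on $\Sigma$, for instance if $p$ is odd, this simply says that $\Hh^0(Q,E_K)=0$.

A \textit{Brauer relation} of $G$ is a formal sum $\Theta=\sum_Ha_H[H]$ of subgroups, with $a_H\in\Z$, such that the virtual character $\sum_Ha_H\mathrm{Ind}_H^G1$ is zero. Writing $h_L$ for the class number of $L$, we put
\[
h(\Theta)=\prod_H\left(\frac{|H|\cdot h_{K^H}\cdot[E_K^H:E_{K^H}]}{|\mu_{K^H}|}\right)^{a_H}.
\]

\begin{introthm}\label{theo-class}
Let $K/k$ be arbitrary and let $S=S_\infty$. The following are equivalent.
\begin{enumerate}
\item Isomorphism \eqref{isoM} holds.
\item Condition $(\mathrm N_Q)$ holds for every $p$-subgroup $Q$ of $G$, and $h(\Theta)$ is a $p$-adic unit for every Brauer relation $\Theta$ of $G$.
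\item Condition $(\mathrm N_Q)$ holds for every $Q\in\QQ$, and $h(\Theta)$ is a $p$-adic unit for the relation $\Theta_P$ of \eqref{ThetaP} and, if $p$ is odd, for the relations $\Theta_g$ of \eqref{Thetag}.
\end{enumerate}
\end{introthm}

Thus one class number relation suffices when $p=2$ or $G$ is a $p$-group. If $K$ contains no primitive $p$-th root of unity $\zeta_p$, the criterion can be stated without mentioning units (Corollary~\ref{coro-ideals}). Taking all primes together, we obtain a theorem of the type proved by Burns for every finite group and every base field.

\begin{introthm}\label{theo-genus}
Suppose that no infinite place ramifies in $K/k$. Then $\EE_K$ is isomorphic to \eqref{standard} for every prime $p$ if and only if $\Hh^0(H,E_K)=0$ for every $H\le G$ and
\[
\prod_H\left(\frac{|H|\cdot h_{K^H}}{|\mu_{K^H}|}\right)^{a_H}=1
\]
for every Brauer relation $\sum_Ha_H[H]$ of $G$.
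\end{introthm}

These results are local. A \textit{strong} Minkowski unit, meaning a generator of $E_K$ over $\Z[G]$, requires in addition that a certain locally free module be free, and we do not study this question in general. For some groups it is automatic. In \S\ref{sec-A5} we characterize in this way the totally real $A_5$-fields with a strong Minkowski unit.

\vskip 7pt

No classification of lattices enters the proofs. We descend from $P$ to $G$ by writing the unit lattice as a quotient of a $p$-permutation lattice. Over $P$, the norm conditions produce a map from the right-hand side of \eqref{isoM} to the left-hand side, after an unramified extension of scalars. The number $h(\Theta_P)$ decides whether this map is bijective. Finally, Stickelberger's theorem on Gauss sums shows that the numbers $h(\Theta_g)$ detect the action of $N_G(P)$.

\section{Preliminaries}

In the algebraic statements below, $G$ is a finite group with Sylow $p$-subgroup $P\neq1$, and $\Sigma$ is any non-empty finite $G$-set. We put
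\[
N=N_G(P),\qquad Y=\Z_p[\Sigma],\qquad J=Y/\Z_p\sigma .
\]
A lattice is a $\Z_p[G]$-module that is free of finite rank over $\Z_p$. A lattice $M$ is \textit{of type $\Sigma$} if $\Q_p\otimes M\cong\Q_p\otimes J$. In the arithmetic setting, $\EE_{K,S}$ is of type $\Sigma$. We write $M^*=\Hom(M,\Z_p)$, we denote the character of $M$ by $\ch M$, and we normalize $v_p$ by $v_p(p)=1$.

\subsection{The standard lattice}

Since $H^1(H,\Z_p)=0$, we have $J^H=Y^H/\Z_p\sigma$ for every $H\le G$. Hence the orbit sums $\tr_{H/H_w}w$ for $w\in H\backslash\Sigma$, with any one of them omitted, form a basis of $J^H$. In particular, $J$ satisfies $(\mathrm N_Q)$ for every $p$-subgroup $Q$. By Shapiro's lemma there is also an exact sequence of $N_G(Q)$-modules
\begin{equation}\label{seq-J}
0\longrightarrow\Hh^{-1}(Q,J)\longrightarrow\Z/|Q|\Z\longrightarrow\bigoplus_{w\in Q\backslash\Sigma}\Z/|Q_w|\Z\longrightarrow\Hh^0(Q,J)\longrightarrow0,
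\end{equation}
whose middle terms are $\Hh^0(Q,\Z_p\sigma)$ and $\Hh^0(Q,Y)$.

Let $\Psi$ be the subgroup of $P$ generated by its Frattini subgroup and all the $P_w$. Then $P/\Psi$ is elementary abelian, and $\QQ=\{P,Q_1,\dots,Q_m\}$, where the $Q_i$ are the subgroups of index $p$ in $P$ containing $\Psi$.

\begin{lemm}\label{lemm-socle}
Let $\kappa$ be a field of characteristic $p$, and let $y\in\kappa[\Sigma]$ be fixed by $P$ modulo $\kappa\sigma$. Then $gy-y=c(g)\sigma$ for a homomorphism $c\colon P\to\kappa$ that vanishes on $\Psi$.
\end{lemm}

\begin{proof}
The function $c$ is a cocycle with values in a trivial module, hence a homomorphism. It vanishes on the Frattini subgroup because $\kappa$ is elementary abelian. If $g\in P_w$, the coefficient of $w$ in $gy-y$ is zero, so $c(g)=0$.
\end{proof}

\subsection{Brauer quotients}

For a lattice $M$ and a $p$-subgroup $Q$, the Brauer quotient is the $\F_p[N_G(Q)]$-module
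\[
M(Q)=M^Q\Big/\Big(pM^Q+\sum_{D\lneq Q}\tr_{Q/D}M^D\Big).
\]
For example, $Y(Q)=\F_p[\Sigma^Q]$. We call $M$ a \textit{$p$-permutation lattice} if $P$ permutes a basis of $M$. The next lemma is well known and goes back to Conlon.

\begin{lemm}\label{lemm-Conlon}
Let $M_1$ and $M_2$ be $p$-permutation lattices. If $M_1(Q)$ and $M_2(Q)$ have the same composition factors for every $Q\le P$, including $Q=1$, then $M_1\cong M_2$.
\end{lemm}

\begin{proof}
By \cite[Thm.~3.2]{Broue}, an indecomposable $p$-permutation lattice $M$ has $M(Q)\ne0$ exactly when $Q$ lies in a vertex of $M$. Moreover, $M\mapsto M(Q)$ is a bijection between the isomorphism classes of those with vertex $Q$ and of the indecomposable projective $\F_p[N_G(Q)/Q]$-modules.

Cancel the common summands of $M_1$ and $M_2$. If a summand remains, let $Q\le P$ have maximal order among the vertices of the remaining summands. Then $M_1(Q)$ and $M_2(Q)$ are projective over $\F_p[N_G(Q)/Q]$, are not both zero, and have the same composition factors. They are therefore isomorphic \cite[\S16.1]{Serre}. This gives another common summand, a contradiction.
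\end{proof}

\subsection{Brauer relations and class numbers}\label{sec-delta}

Let $\Theta=\sum a_H[H]$ be a Brauer relation. If $\alpha$ is an automorphism of a representation $W$ of $G$ in characteristic zero, then
\begin{equation}\label{det-one}
\prod_H\det(\alpha\mid W^H)^{a_H}=1,
\end{equation}
because $W^H=\Hom_G(\Q[G/H],W)$ functorially in $W$. Given lattices $M_1,M_2$ and a $G$-isomorphism $\phi\colon\Q_p\otimes M_1\to\Q_p\otimes M_2$, let $\phi_H$ be the matrix of $\phi$ on $H$-invariants, taken in bases of $M_1^H$ and $M_2^H$. Put
\[
\delta_\Theta(M_1,M_2)=\sum_Ha_H\,v_p(\det\phi_H).
\]
By \eqref{det-one}, this does not depend on $\phi$. Its vanishing for all $\Theta$ is the usual notion of factor equivalence (cf.~\cite{deSmit, Bartel}).

The invariant $\delta_\Theta$ vanishes if $M_1\cong M_2$, is additive in direct sums, and satisfies $\delta_\Theta(M_1,M_3)=\delta_\Theta(M_1,M_2)+\delta_\Theta(M_2,M_3)$. It can be computed after any finite extension of scalars. A Brauer relation of a subquotient $B/D$ of $G$ gives one of $G$, and in that case $\delta_\Theta$ can be computed from the $B/D$-lattices $M_1^D$ and $M_2^D$.

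The following formula is essentially \cite[Thm.~A]{BL} when $r_k=0$ and no infinite place ramifies; see also \cite{deSmit, Bartel}. We need it without these assumptions.

\begin{lemm}\label{lemm-class}
If $S=S_\infty$, then $\delta_\Theta(J,\EE_K)=v_p(h(\Theta))$ for every Brauer relation $\Theta$.
\end{lemm}

\begin{proof}
Let $J_0=\Z[\Sigma]/\Z\sigma$ and choose a $G$-embedding $\iota\colon J_0\to E_K$. With normalized absolute values, $u\mapsto\sum_w\log\|u\|_w\,w$ induces a $G$-isomorphism $\lambda\colon\RR\otimes E_K\to\RR\otimes J_0$.

Fix $H\le G$ and put $L=K^H$. For an infinite place $v$ of $L$, let $\sigma_v$ be the sum of the places of $K$ above $v$, and let $n_v\in\{1,2\}$ be the local degree of $K/L$ at $v$. Then $\lambda(u)=\sum_vn_v\log\|u\|_v\,\sigma_v$ for $u\in U_L$. Up to sign, the covolume of $\lambda(E_L)$ relative to $J_0^H$ is thus the determinant with rows $(1,\dots,1)$ and $(n_v\log\|u_j\|_v)_v$, where the $u_j$ are fundamental units of $L$. Divide each column by $n_v$ and add the other columns to the first. By the product formula, the covolume is
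\[
R_L\cdot\prod_vn_v\cdot\sum_vn_v^{-1}=2^{t_H}R_L\,|\Sigma|/|H|,
\]
where $R_L$ is the regulator and $t_H=2|H\backslash\Sigma|-2|\Sigma|/|H|$ is the number of $v$ with $n_v=2$. Therefore
\[
|\det(\lambda\iota\mid\RR\otimes J_0^H)|=[E_K^H:\iota J_0^H]\cdot\frac{2^{t_H}R_L\,|\Sigma|}{|H|\cdot[E_K^H:E_L]}.
\]
Raise this to the power $a_H$ and multiply over $H$. The left-hand side gives $1$ by \eqref{det-one}. The sums $\sum a_H$, $\sum a_H/|H|$ and $\sum a_H|H\backslash\Sigma|$ vanish, so $|\Sigma|$ and $2^{t_H}$ contribute nothing. Finally, $\prod_H(h_LR_L/|\mu_L|)^{a_H}=1$ by the analytic class number formula and Artin formalism. We conclude that $\prod_H[E_K^H:\iota J_0^H]^{a_H}=h(\Theta)$.
\end{proof}

\section{Cohomological recognition of the standard lattice}

We first compare isomorphism over $P$ with isomorphism over $G$, and then prove Theorem~\ref{theo-coh}.

\subsection{Descent from a Sylow subgroup}

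\begin{prop}\label{prop-descent}
A lattice $M$ of type $\Sigma$ is isomorphic to $J$ if and only if the following hold:
\begin{itemize}
\item[(a)] $M\cong J$ as $\Z_p[P]$-lattices;
\item[(b)] $N$ acts trivially on $\Hh^{-1}(P,M)$;
\item[(c)] for $1\ne Q\le P$, the $\F_p[N_G(Q)]$-modules $M(Q)$ and $J(Q)$ have the same composition factors.
\end{itemize}
If $P$ acts freely on $\Sigma$, then \textup{(a)} implies \textup{(c)}. If $p=2$ and $|G_w|\le2$ for all $w$, then \textup{(a)} implies both \textup{(b)} and \textup{(c)}.
\end{prop}

\begin{proof}
The conditions are necessary, (b) being a consequence of \eqref{seq-J}. For the converse we proceed in three steps.

\vskip 5pt
\noindent\textbf{Step 1.} \textit{If \textup{(a)} and \textup{(b)} hold, there are an exact sequence of $\Z_p[G]$-lattices
\[
0\longrightarrow\Z_p\tau\longrightarrow Z\longrightarrow M\longrightarrow0,
\]
with $\tau$ fixed by $G$, and a $P$-isomorphism $\alpha\colon Y\to Z$ with $\alpha(\sigma)=\tau$.}

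Put $A(H)=\Ext^1_{\Z_p[H]}(M,\Z_p)=H^1(H,M^*)$. This group is dual to $\Hh^{-1}(H,M)$ under the cup product, so $N$ acts trivially on $A(P)$. By (a) there is an extension $0\to\Z_p\sigma\to Y\to M\to0$ over $P$. Let $\epsilon\in A(P)$ be its class. For $Q\le P$ we have $H^1(Q,Y^*)=0$, so the restriction of $\epsilon$ generates $A(Q)$. Hence $\cores^P_QA(Q)=[P:Q]A(P)$, which lies in $pA(P)$ if $Q\neq P$. The double coset formula now gives
\[
\res^G_P\cores^G_P\epsilon\equiv\sum_{g\in N/P}g\epsilon=[N:P]\epsilon\pmod{pA(P)}.
\]
So $\res^G_P\colon A(G)\to A(P)$ is surjective, and a preimage of $\epsilon$ defines $Z$.

\vskip 5pt
\noindent\textbf{Step 2.} \textit{If \textup{(c)} also holds, then $Z\cong Y$.}

Both are $p$-permutation lattices. They have the same character, so $Z/pZ$ and $Y/pY$ have the same composition factors. Let $1\ne Q\le P$. As $Z^D\to M^D$ is surjective for every $D\le Q$, the module $M(Q)$ is the quotient of $Z(Q)$ by the span of the image of $\tau$. Likewise $J(Q)$ is the quotient of $Y(Q)$ by the span of the image of $\sigma$. Because of $\alpha$, these images are both zero or both non-zero. Thus (c) says exactly that $Z(Q)$ and $Y(Q)$ have the same composition factors, and Lemma~\ref{lemm-Conlon} applies.

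\vskip 5pt
\noindent\textbf{Step 3.} \textit{Some $G$-isomorphism $Y\to Z$ sends $\sigma$ to $\tau$, and so $J\cong M$.}

Identify $Z$ with $Y$ by Step~2 and put $\Lambda=\mathrm{End}_G(Y)$. Averaging $\alpha$ and $\alpha^{-1}$ over $G/P$, we obtain $a,b\in\Lambda$ with $a\sigma=\tau$ and $b\tau=\sigma$. The ring $\Lambda$ is semilocal and $\Lambda=\Lambda a+\Lambda(1-ba)$. By a theorem of Bass \cite[\S20]{Lam}, the coset $a+\Lambda(1-ba)$ therefore contains a unit $u$. Since $(1-ba)\sigma=0$, we have $u\sigma=\tau$.

\vskip 5pt
It remains to prove the last two assertions, so assume (a). If $\Sigma^Q$ is empty, then $J(Q)=0$ and hence $M(Q)=0$. This settles the case of a free action.

Let $p=2$ and $|G_w|\le2$ for all $w$. The group $N/P$ has odd order, so it acts trivially on the cyclic $2$-group $\Hh^{-1}(P,M)$. Thus (b) holds and Step~1 provides $Z$. It suffices to compare $Z(Q)$ with $Y(Q)$ for $Q=\langle c\rangle$ of order $2$. Let $g\in N_G(Q)$ have odd order; it commutes with $c$. Over a suitable unramified extension $R$ of $\Z_2$, the lattice $R\otimes Z$ is the direct sum of the eigenspaces of $g$. By the Krull--Schmidt theorem, each eigenspace is a sum of copies of $R$ and $R[Q]$, so the dimension of its Brauer quotient equals the trace of $c$ on it. Hence the Brauer character of $Z(Q)$ takes the value $(\ch Z)(cg)$ at $g$. The same holds for $Y$, and $\ch Z=\ch Y$. This proves (c).
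\end{proof}

When $P$ acts freely, the only obstruction to descent is therefore a character of $N$.

\begin{lemm}\label{lemm-chi}
Suppose that $P$ acts freely on $\Sigma$, and let $M$ be a lattice of type $\Sigma$ that is isomorphic to $J$ over $P$. Then $N$ acts on $\Hh^{-1}(P,M)\cong\Z/|P|\Z$ through a character $\chi\colon N/P\to\Z_p^\times$, and there is an exact sequence of $\Z_p[N]$-lattices
\[
0\longrightarrow\Z_p(\chi)\longrightarrow Z\longrightarrow M\longrightarrow0
\]
with $Z$ projective. Moreover $\chi(x)=1$ for every $x\in N$ of order divisible by $p$.
\end{lemm}

\begin{proof}
The first assertion holds because $|N/P|$ is prime to $p$. By duality $N$ acts on $H^1(P,M^*)$ through $\chi^{-1}$, so restriction identifies $\Ext^1_{\Z_p[N]}(M,\Z_p(\chi))$ with all of $H^1(P,M^*)$. Let $Z$ be the extension corresponding to the class $\epsilon$ of Step~1 above. It is free over $\Z_p[P]$, hence projective over $\Z_p[N]$. On $N$ we have
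\begin{equation}\label{char-Z}
\ch Z-\chi=\ch Y-1 .
\end{equation}
The last assertion follows, since characters of projective lattices vanish on elements of order divisible by $p$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-coh}}

We prove both parts for an arbitrary lattice $M$ of type $\Sigma$ in place of $\EE_{K,S}$. The conditions are necessary by \eqref{seq-J}, where for (ii) we take $\xi_w$ to be the class of $w$. It remains to prove that they are sufficient.

\begin{proof}[\textbf{Proof of part (i)}]
Here $P$ acts freely on $\Sigma$, say with $s$ orbits. By Proposition~\ref{prop-descent}, it is enough to show that $M\cong J$ over $P$. We count generators, as in \cite[\S3.1]{LL}. The coinvariants of $M$ lie in an exact sequence
\[
0\longrightarrow\Hh^{-1}(P,M)\longrightarrow M_P\longrightarrow\tr_PM\longrightarrow0,
\]
in which $\tr_PM\cong\Z_p^{s-1}$. As $\Hh^{-1}(P,M)$ is cyclic, Nakayama's lemma gives a surjection $\Z_p[P]^s\to M$. Comparing characters, we see that its kernel has rank one and trivial action. Since $M$ is torsion-free, the kernel is generated by $\tr_P\cdot a$ for a vector $a\in\Z_p^s$ not divisible by $p$. An element of $\mathrm{GL}_s(\Z_p)$ moves $a$ to $(1,\dots,1)$, so $M\cong J$ over $P$.
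\end{proof}

\begin{proof}[\textbf{Proof of part (ii)}]
Lift $\xi_w$ to $x_w\in M^{G_w}$ for one $w$ in each $G$-orbit, and let $f\colon Y\to M$ be the $G$-map with $f(w)=x_w$. It induces the second map of \eqref{seq-xi}. Hence the class of $f(\sigma)$ vanishes in $\Hh^0(P,M)$, and so in $\Hh^0(G,M)$. Write $f(\sigma)=\tr_Gx_0$ and subtract $\tr_{G_w}x_0$ from one of the $x_w$. This does not change $\xi_w$, and it makes $f(\sigma)=0$. By \eqref{seq-xi} and \eqref{seq-J}, we now have a $G$-map $f\colon J\to M$ that is bijective on $\Hh^0(Q,-)$ for all $Q\in\QQ$.

We next correct $f$ on $P$-invariants. The spaces $J^P/pJ^P$ and $M^P/pM^P$ have the same dimension, and the second is spanned by the images of $f(J^P)$ and $\tr_PM$. Within the image of $\tr_PM$, choose a complement to the image of $f(J^P)$. Map the kernel of $J^P/pJ^P\to M^P/pM^P$ isomorphically onto this complement, extend by zero on a complementary subspace, and lift. This gives a $\Z_p$-linear map $\phi\colon J^P\to\tr_PM$ such that $f+\phi\colon J^P\to M^P$ is bijective. As $J^P$ is a $\Z_p$-direct summand of $J$, there is a $\Z_p$-linear map $\phi_0\colon J\to M$ with $\tr_P\phi_0=\phi$ on $J^P$. Put
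\[
f'=f+\sum_{g\in P}g\phi_0g^{-1}.
\]
This $P$-map is bijective on $P$-invariants. It agrees with $f$ on the Tate cohomology of every subgroup of $P$, and hence on the Brauer quotients at all $1\neq Q\le P$.

We claim that $f'$ is bijective. If not, its reduction modulo $p$ kills a non-zero $P$-fixed vector of $J/pJ$. Represent this vector by $y\in\F_p[\Sigma]$, and let $c\colon P\to\F_p$ be as in Lemma~\ref{lemm-socle}. If $c=0$, then $y$ lifts to $Y^P$, which contradicts bijectivity on $P$-invariants. So $Q=\ker c$ is one of the $Q_i$. Choose $g\in P$ with $c(g)=1$ and lift $y$ to $x\in Y^Q$. Then
\[
(g-1)x=\sigma+pz,\qquad f'(x)=px'
\]
for some $z\in Y^Q$ and $x'\in M^Q$, and therefore $f'(z)=(g-1)x'$. Since $f'$ is bijective on $\Hh^0(Q,-)$, it follows that
\begin{equation}\label{z-in}
z\in(g-1)Y^Q+\tr_QY+\Z_p\sigma .
\end{equation}
By hypothesis there is $w\in\Sigma$ with $P_w\ne1$. For $u\in Y^Q$, let $\ell(u)$ be the sum of the coefficients of $w,gw,\dots,g^{p-1}w$ in $u$. Then $\ell$ vanishes on $(g-1)Y^Q$, and $\ell(\sigma)=p$. Also $\ell(\tr_QY)\subseteq p\Z_p$, because each $g^jw$ has non-trivial stabilizer in $Q$. So $p$ divides $\ell(z)$ by \eqref{z-in}. But applying $\ell$ to $(g-1)x=\sigma+pz$ gives $\ell(z)=-1$. This contradiction proves the claim.

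Thus condition (a) of Proposition~\ref{prop-descent} holds. Moreover, the $G$-map $f$ induces the same isomorphisms as $f'$ on $\Hh^{-1}(P,-)$ and on the Brauer quotients at $1\ne Q\le P$. These isomorphisms are therefore equivariant for the normalizers, which gives (b) and (c).
\end{proof}

Let $X\cong J^*$ be the kernel of the augmentation map $Y\to\Z_p$.

\begin{coro}\label{coro-coh}
Suppose that $p\nmid|G_w|$ for all $w\in\Sigma$.
\begin{enumerate}
\item Assume that $p=2$, or that $N$ is generated by elements of order divisible by $p$, as is the case when $G$ has a normal $p$-complement. Then \eqref{isoM} holds if and only if $\Hh^{-1}(P,\EE_{K,S})$ is cyclic.
\item If $P$ is cyclic, then \eqref{isoM} holds if and only if $H^1(P,\EE_{K,S})\cong\Hom(P,\Q/\Z)$ as $N$-modules.
\item We have $\EE_{K,S}\cong X$ if and only if $H^1(P,\EE_{K,S})$ is cyclic and $N$ acts trivially on it.
\end{enumerate}
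\end{coro}

\begin{proof}
Put $M=\EE_{K,S}$. If $\Hh^{-1}(P,M)$ is cyclic, then $M\cong J$ over $P$ by the proof of part~(i) above. Under the assumption of (i), the character $\chi$ of Lemma~\ref{lemm-chi} is trivial. If $G$ has a normal $p$-complement, then $P$ is a direct factor of $N$, so that assumption holds.

For cyclic $P$, the cup product $\Hh^{-1}(P,M)\otimes H^2(P,\Z)\to H^1(P,M)$ is an isomorphism of $N$-modules, and $H^2(P,\Z)=\Hom(P,\Q/\Z)$. This gives (ii). For (iii), apply the lattice form of Theorem~\ref{theo-coh}~(i) to $M^*$, which is also of type $\Sigma$.
\end{proof}

\begin{rema}\label{rema-X}
Let $P$ act freely on $\Sigma$. Then $\Hh^i(P,X)\cong\Hh^{i-1}(P,\Z_p)$, so $H^1(P,X)\cong\Z/|P|\Z$ and $\Hh^{-1}(P,X)\cong P^{\mathrm{ab}}$ as $N$-modules. Hence $X\cong J$ if and only if $P$ is cyclic and central in $N$. By Burnside's transfer theorem, this means that $P$ is cyclic and has a normal complement. These are therefore exactly the groups for which the condition $H^1(P,M)\cong\Z/|P|\Z$ of \cite{LL} characterizes $J$ among the lattices of type $\Sigma$.
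\end{rema}

\begin{rema}
Step~1 of Proposition~\ref{prop-descent} is related to Adem's result \cite{Adem} that a cohomology class of maximal order forces a direct summand, and to the familiar fact that endotrivial modules are determined by their restrictions to $N$. Theorem~\ref{theo-coh}~(ii) is a statement of the same kind as Yakovlev's theorem \cite{Yakovlev}. It concerns only the lattice $J$, but it allows any Sylow subgroup and leaves no $p$-permutation summand undetermined.
\end{rema}

\section{Norms of units and class number relations}

We now express conditions (a) and (b) of Proposition~\ref{prop-descent} through the invariants $\delta_\Theta$.

\subsection{The relation attached to a Sylow subgroup}

Each non-trivial irreducible complex character of $P/\Psi$ has exactly one of $Q_1,\dots,Q_m$ as its kernel in $P$. Hence
\begin{equation}\label{ThetaP}
\Theta_P=[\Psi]-\sum_{i=1}^m[Q_i]+(m-1)[P]
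\end{equation}
is a Brauer relation coming from $P/\Psi$. It is zero when $P/\Psi$ is cyclic.

We use the following theorem of Rado \cite{Rado}. Subspaces $T_1,\dots,T_r$ of a finite vector space contain linearly independent vectors $t_j\in T_j$ if and only if $\dim\sum_{j\in I}T_j\ge|I|$ for every $I\subseteq\{1,\dots,r\}$.

\begin{prop}\label{prop-Sylow}
Let $M$ be a lattice of type $\Sigma$ that satisfies $(\mathrm N_Q)$ for all $Q\in\QQ$. Then $\delta_{\Theta_P}(J,M)\ge0$, with equality if and only if $M\cong J$ as $\Z_p[P]$-lattices.
\end{prop}

\begin{proof}
Let $w_1,\dots,w_s$ represent the $P$-orbits in $\Sigma$. Put $P_j=P_{w_j}$ and $W=\bigoplus_jM^{P_j}$. For $Q\in\QQ$, the rank of $M^Q$ is $|Q\backslash\Sigma|-1$. Thus $(\mathrm N_Q)$ and Nakayama's lemma give
\begin{equation}\label{generation}
M^Q=\sum_{w\in\Sigma}\tr_{Q/P_w}M^{P_w}=\sum_{j=1}^s\Z_p[P]\cdot\tr_{Q/P_j}M^{P_j}.
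\end{equation}

\vskip 5pt
\noindent\textbf{Step 1: some non-zero polynomials.}
For $x=(x_j)\in W/pW$ and $1\le l\le s$, let $\Delta_l(x)$ be the determinant of the $s-1$ vectors $\tr_{P/P_j}x_j$ with $j\ne l$, in a fixed basis of $M^P/pM^P$. This is a polynomial over $\F_p$ in the coordinates of $x$. It is non-zero by $(\mathrm N_P)$ and Rado's theorem.

Now let $Q=Q_i$. By \eqref{generation} for $P$, we have $\Hh^0(P/Q,M^Q)=0$. The group $P/Q$ acts freely on $Q\backslash\Sigma$, so the Herbrand quotient of $J^Q$, and hence of $M^Q$, is $1/p$. Therefore $\Hh^{-1}(P/Q,M^Q)$ has order $p$, and $(M^Q)_P\cong\Z_p^{s-1}\oplus\Z/p\Z$. So $T=(M^Q)_P\otimes\F_p$ has dimension $s$.

Let $T_j$ be the image of $\tr_{Q/P_j}M^{P_j}$ in $T$. The norm $\tr_{P/Q}$ induces a map $T\to M^P/pM^P$, so $(\mathrm N_P)$ gives $\dim\sum_{j\in I}T_j\ge|I|$ for each proper subset $I$ of $\{1,\dots,s\}$. For the full set, the same inequality follows from \eqref{generation}. By Rado's theorem, the determinant $\Delta'_i(x)$ of the $s$ vectors $\tr_{Q/P_j}x_j$ in $T$ is a non-zero polynomial.

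\vskip 5pt
\noindent\textbf{Step 2: a map that is bijective on $Q$-invariants for all $Q\in\QQ$.}
The product of all the $\Delta_l$ and $\Delta_i'$ takes a non-zero value over some finite extension $\kappa$ of $\F_p$. Let $R$ be the unramified extension of $\Z_p$ with residue field $\kappa$, and denote extension of scalars by a subscript $R$. Choose $(x_j)\in W_R$ at whose reduction none of these polynomials vanishes.

Any $s-1$ of the elements $\tr_{P/P_j}x_j$ form a basis of $M_R^P$. Hence there is a relation $\sum_ja_j\tr_{P/P_j}x_j=0$ with all $a_j\in R^\times$. The $P$-map $Y_R\to M_R$ given by $w_j\mapsto a_jx_j$ kills $\sigma$, so it induces $f\colon J_R\to M_R$. For $Q\in\QQ$, the $R[P]$-module $f(J_R^Q)$ contains all the $\tr_{Q/P_j}x_j$, and so it equals $M_R^Q$ by Nakayama's lemma. Comparing ranks, we see that $f\colon J_R^Q\to M_R^Q$ is bijective.

\vskip 5pt
\noindent\textbf{Step 3: conclusion.}
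A non-zero representation of $P/\Psi$ in characteristic zero has a non-zero vector fixed by some $Q\in\QQ$. Hence $f$ is injective on $J_R^\Psi$, and we may use it to compute $\delta_{\Theta_P}$. By Step~2,
\[
\delta_{\Theta_P}(J,M)=\mathrm{length}_R\big(M_R^\Psi/f(J_R^\Psi)\big)\ge0 .
\]
If $M\cong J$ over $P$, the left-hand side is zero.

Conversely, suppose it is zero, so that $f$ is bijective on $\Psi$-invariants. If $f$ were not injective modulo $p$, it would kill a non-zero $P$-fixed vector of $J_R/pJ_R$. By Lemma~\ref{lemm-socle}, this vector lifts to some $y\in J_R^\Psi$. Then $f(y)\in pM_R\cap M_R^\Psi=pM_R^\Psi$, so $y\in pJ_R^\Psi$, a contradiction. Since the ranks agree, $f$ is an isomorphism. Restricting scalars and applying the Krull--Schmidt theorem, we get $M\cong J$ over $\Z_p[P]$.
\end{proof}

\subsection{The relations attached to the normalizer}

Let $g\in N$ have order prime to $p$, and put $C=\langle g\rangle$. Choose a minimal non-trivial $C$-stable subgroup $V$ of $P$. It is elementary abelian and is a simple $\F_p[C]$-module. Let $D$ be the centralizer of $V$ in $C$, and put $n=[C:D]$ and $q=|V|=p^e$. We may identify $VC/D$ with the group
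\[
B=\F_q\rtimes\mu_n,
\]
where $\mu_n\le\F_q^\times$ is the subgroup of order $n$, acting by multiplication. In the affine action of $B$ on $\F_q$, a non-trivial translation has no fixed point and an element outside $V$ has exactly one. It follows that
\begin{equation}\label{Thetag}
\Theta_g=[D]-[VD]-n[C]+n[VC]
\end{equation}
is a Brauer relation coming from $B$.

\begin{prop}\label{prop-Gauss}
Let $M$ and $\chi$ be as in Lemma~\ref{lemm-chi}. Then $\delta_{\Theta_g}(J,M)\ge0$, with equality if and only if $\chi(g)=1$.
\end{prop}

\begin{proof}
Write $\delta=\delta_{\Theta_g}$. If $d\in D$ and $1\ne v\in V$, then $p$ divides the order of $dv$, so $\chi(d)=\chi(dv)=1$. Thus $\chi$ defines a character of $B/V=\mu_n$. Let $\omega$ be the Teichm\"uller character of $\F_q^\times$ and write $\chi=\omega^{-b}$ on $\mu_n$. We will show that
\begin{equation}\label{Gauss-formula}
\delta(J,M)=n\sum_{i=0}^{e-1}\Big\{\frac{p^ib}{n}\Big\},
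\end{equation}
where the braces denote the fractional part. This proves the proposition, since $\chi(g)=1$ if and only if $n\mid b$.

\vskip 5pt
\noindent\textbf{Step 1: reduction to two explicit lattices.}
For a $\Z_p[B]$-lattice $A$, put $A^\flat=A/A^V$. For $U=1$ and $U=\mu_n$, the sequence $0\to A^{VU}\to A^U\to(A^\flat)^U\to0$ is exact, and $(A^\flat)^V=0$. Hence $\delta$ is unchanged when both arguments are replaced by their quotients $(-)^\flat$. With $Z$ as in Lemma~\ref{lemm-chi}, we have $(J^D)^\flat=(Y^D)^\flat$ and $(M^D)^\flat=(Z^D)^\flat$.

Let $\Pi=\Z_p[B/\mu_n]=\Z_p[\F_q]$. The lattices $Y^D$, $Z^D$, $\Pi$ and the twist $\Pi(\chi)$ are projective over $\Z_p[B]$. The character $\ch\Pi-1$ vanishes outside $V$, so $\ch\Pi(\chi)-\chi=\ch\Pi-1$. By \eqref{char-Z}, we also have $\ch Z^D-\chi=\ch Y^D-1$. Projective lattices are determined by their characters \cite[\S16.1]{Serre}, so $Z^D\oplus\Pi\cong Y^D\oplus\Pi(\chi)$. Therefore
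\[
\delta(J,M)=\delta\big((Y^D)^\flat,(Z^D)^\flat\big)=\delta\big(\Pi^\flat,\Pi(\chi)^\flat\big).
\]

\vskip 5pt
\noindent\textbf{Step 2: Fourier transform.}
Extend scalars to $\mathcal O=\Z_p[\zeta_p,\zeta_{q-1}]$ and put $\Pi_b=\mathcal O\otimes\Pi(\chi)^\flat$. This lattice has generators $[u]$ for $u\in\F_q$, with the single relation $\sum_u[u]=0$. The group $V$ acts by translation, and $c\in\mu_n$ acts by $[u]\mapsto\omega^{-b}(c)[cu]$. For $b=0$ the same description gives $\Pi_0=\mathcal O\otimes\Pi^\flat$.

Fix a non-trivial additive character $\psi$ of $\F_q$. Let $\mathcal L$ be the lattice of functions $\varphi\colon\F_q^\times\to\mathcal O$, on which $u\in V$ and $c\in\mu_n$ act by $(u\varphi)(y)=\psi(uy)\varphi(y)$ and $(c\varphi)(y)=\varphi(cy)$. The map
\[
\Pi_b\longrightarrow\mathcal L,\qquad[u]\longmapsto\big(y\mapsto\omega^{-b}(y)\psi(uy)\big)
\]
is well defined and $B$-equivariant. As $a$ runs over $\Z/(q-1)\Z$, the elements $\varepsilon_a=\sum_{u\ne0}\omega^{-a}(u)[u]$ form a basis of $\Pi_b$, and the functions $\omega^a$ form a basis of $\mathcal L$. The map sends $\varepsilon_a$ to $\mathfrak g_a\omega^{a-b}$, where
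\[
\mathfrak g_a=\sum_{u\ne0}\omega^{-a}(u)\psi(u)\neq0
\]
is a Gauss sum. The group $\mu_n$ acts on both $\varepsilon_a$ and $\omega^{a-b}$ through the character $\omega^{a-b}$, and neither lattice has non-zero $V$-invariants. Thus
\[
\delta(\Pi_b,\mathcal L)=\sum_av_p(\mathfrak g_a)-n\gamma_b,\qquad\text{where}\quad\gamma_b=\sum_{a\equiv b\ (\mathrm{mod}\ n)}v_p(\mathfrak g_a).
\]
It follows that $\delta(\Pi_0,\Pi_b)=n(\gamma_b-\gamma_0)$.

\vskip 5pt
\noindent\textbf{Step 3: valuations of Gauss sums.}
Stickelberger's theorem \cite[\S6.2]{Washington} states that
\[
v_p(\mathfrak g_a)=\sum_{i=0}^{e-1}\Big\{\frac{p^ia}{q-1}\Big\}.
\]
Put $r=(q-1)/n$, and write $a=b+nj$ with $j$ running modulo $r$. As $p$ is prime to $r$, the identity $\sum_{j\bmod r}\{x+j/r\}=\{rx\}+(r-1)/2$ gives
\[
\gamma_b=\sum_{i=0}^{e-1}\Big\{\frac{p^ib}{n}\Big\}+\frac{e(r-1)}2 .
\]
This proves \eqref{Gauss-formula}.
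\end{proof}

\subsection{Proofs of Theorems \ref{theo-class} and \ref{theo-genus}}

\begin{proof}[\textbf{Proof of Theorem \ref{theo-class}}]
The lattice $J$ satisfies every $(\mathrm N_Q)$, so (i) implies (ii) by Lemma~\ref{lemm-class}. Clearly (ii) implies (iii).

Assume (iii). By Lemma~\ref{lemm-class} and Proposition~\ref{prop-Sylow}, we have $\EE_K\cong J$ over $P$. Each $G_w$ has order at most $2$. If $p=2$, the last assertion of Proposition~\ref{prop-descent} therefore gives (i). If $p$ is odd, then $P$ acts freely on $\Sigma$. Lemma~\ref{lemm-class} and Proposition~\ref{prop-Gauss} show that $\chi(g)=1$ for every $g\in N$ of order prime to $p$. Hence $\chi=1$, and Proposition~\ref{prop-descent} again gives (i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo-genus}}]
Here $G$ acts freely on $\Sigma$, so $\Hh^0(H,J)\cong H^1(H,\Z_p)=0$ for all $H\le G$. Thus the vanishing of all the groups $\Hh^0(H,E_K)$ is necessary, and we may assume it. Then every $(\mathrm N_Q)$ holds. Also $E_K^H=\tr_HE_K\subseteq E_{K^H}$, so the product in the statement is $h(\Theta)$. A positive rational number is $1$ exactly when it is a $p$-adic unit for all $p$. The result now follows from Lemma~\ref{lemm-class}, whose proof applies to every prime, and Theorem~\ref{theo-class}.
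\end{proof}

Let $\mathcal I_L$ and $\mathcal P_L$ be the groups of fractional ideals and of principal fractional ideals of a number field $L$. If $L'/L$ is Galois with group $\Gamma$, then Hilbert's Theorem~90 gives
\begin{equation}\label{ambiguous}
H^1(\Gamma,U_{L'})\cong\mathcal P_{L'}^\Gamma/\mathcal P_L .
\end{equation}

\begin{coro}\label{coro-ideals}
Suppose that $\zeta_p\notin K$ and $S=S_\infty$. Then \eqref{isoM} holds if and only if both of the following hold:
\begin{enumerate}
\item $[\mathcal P_{L'}^{\mathrm{Gal}(L'/L)}:\mathcal P_L]=p$ whenever $K^P\subseteq L\subset L'\subseteq K$ and $[L':L]=p$;
\item $\prod_H(|H|\cdot h_{K^H})^{a_H}$ is a $p$-adic unit for every Brauer relation $\sum_Ha_H[H]$ of $G$.
\end{enumerate}
\end{coro}

\begin{proof}
The prime $p$ is odd and $\EE_K=\Z_p\otimes U_K$, so $\EE_K^H=\EE_{K^H}$ for all $H$. Hence the product in (ii) has the same valuation as $h(\Theta)$. Each extension $L'/L$ in (i) is cyclic and unramified at infinity, so its units have Herbrand quotient $1/p$. By \eqref{ambiguous}, condition (i) says that all the norm maps $\EE_{L'}\to\EE_L$ are surjective. By transitivity of norms, this is equivalent to $\Hh^0(Q,\EE_K)=0$ for all $Q\le P$. Now apply Theorem~\ref{theo-class}.
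\end{proof}

\begin{rema}
Neither half of Theorem~\ref{theo-class}~(ii) can be dropped. Let $p$ be odd. If $G$ is a non-cyclic $p$-group and $\Sigma=G$, then $X$ satisfies every $(\mathrm N_Q)$ but is not isomorphic to $J$ (Remark~\ref{rema-X}). A cyclic group of order $p^2$ has no non-zero Brauer relation, yet $\Z_p[\zeta_p]\oplus\Z_p[\zeta_{p^2}]$ is not isomorphic to $\Z_p[G]/(\tr_G)$. By \cite[Thm.~1.1]{KO}, both lattices occur as $\EE_K$ up to free summands.
\end{rema}

\section{Examples}

In this section $S=S_\infty$ and $F=K^P$.

\subsection{Extensions with one ramified prime}

For $G=P\times H$ with $P$ cyclic, Lee and Lim \cite[Thm.~2~(ii)]{LL} obtain \eqref{isoM} from extensions $K/F$ with one ramified prime and no capitulation. We can determine the unit lattice of such an extension for every $G$.

\begin{prop}\label{prop-one}
Suppose that $\zeta_p\notin K$, that exactly one prime of $F$ ramifies in $K$, and that the map of class groups $Cl_F\to Cl_K$ is injective. Then $\EE_K\cong X$. In particular, \eqref{isoM} holds if and only if $P$ is cyclic and has a normal complement in $G$.
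\end{prop}

\begin{proof}
By \eqref{ambiguous} and the assumption on class groups, $H^1(P,\EE_K)\cong\mathcal P_K^P/\mathcal P_F$ embeds $N$-equivariantly in $\mathcal I_K^P/\mathcal I_F$. The latter group is generated by the product of the primes of $K$ that ramify over $F$, and $N$ fixes this ideal. Now apply Corollary~\ref{coro-coh}~(iii) and Remark~\ref{rema-X}.
\end{proof}

\begin{exam}\label{exam-148}
Let $p=3$, and let $K$ be the splitting field over $\Q$ of $x^3-4x+2$. This polynomial is Eisenstein at $2$ and has discriminant $148=2^2\cdot37$. So $K$ is a totally real $S_3$-field, $F=\Q(\sqrt{37})$, and $K/F$ has conductor $2$. The prime $2$ is inert in $F$, and $h_F=1$. By Proposition~\ref{prop-one}, we have $H^1(P,E_K)\cong\Z/3\Z$, although $K$ has no local Minkowski unit at $3$. The condition on $N_G(P)$ in Theorem~\ref{theo-coh}~(i) is therefore needed. For the unit lattices of dihedral fields in general, see \cite{Moser}.
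\end{exam}

\subsection{Non-cyclic Sylow subgroups}

When $P$ is not cyclic, the isomorphism types of the groups $H^1$ do not decide \eqref{isoM}, even if they are known for all subgroups.

\begin{prop}\label{prop-H1}
Let $p$ be odd and let $P$ be a non-cyclic $p$-group. There is an unramified Galois extension $K/k$ with group $P$ such that $H^1(Q,\EE_K)\cong H^1(Q,J)$ as abelian groups for every $Q\le P$, but \eqref{isoM} fails.
\end{prop}

\begin{proof}
By Ozaki's theorem in the form proved in \cite{HMR}, there is a number field $k$, unramified at $p$ over $\Q$, whose maximal unramified $p$-extension $K$ has group $P$. Then $\zeta_p\notin K$ and $p\nmid h_K$. Consider the exact sequence
\[
1\longrightarrow U_K\longrightarrow\mathcal U_K\longrightarrow C_K\longrightarrow Cl_K\longrightarrow1,
\]
where $\mathcal U_K$ is the group of unit id\`eles and $C_K$ is the id\`ele class group. Both $\mathcal U_K$ and $Cl_K$ are cohomologically trivial over $P$. Tate's theorem therefore gives
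\[
\Hh^i(Q,\EE_K)\cong\Hh^{i-1}(Q,C_K)\cong\Hh^{i-3}(Q,\Z).
\]
So $H^1(Q,\EE_K)\cong Q^{\mathrm{ab}}$, which is isomorphic to $H^1(Q,J)\cong\Hom(Q,\Q/\Z)$. On the other hand, $P$ has a subgroup $Q\cong(\Z/p\Z)^2$. For this subgroup $\Hh^0(Q,\EE_K)\cong H_2(Q,\Z)\ne0$, whereas $\Hh^0(Q,J)=0$.
\end{proof}

\subsection{Strong Minkowski units in icosahedral fields}\label{sec-A5}

For $H\le A_5$ we abbreviate $h_{K^H}$ to $h(H)$. Each subgroup named below is unique up to conjugacy.

\begin{prop}
Let $K/\Q$ be a totally real Galois extension with group $A_5$. Then $K$ has a strong Minkowski unit if and only if $\Hh^0(Q,E_K)=0$ for $Q=C_2,\,C_2^2,\,C_3,\,C_5$ and
\begin{align*}
2\,h_K\,h(C_2^2)^2&=h(C_2)^3,\\
3\,h_K\,h(S_3)^2&=h(C_3)\,h(C_2)^2,\\
5\,h_K\,h(D_{10})^2&=h(C_5)\,h(C_2)^2 .
\end{align*}
\end{prop}

\begin{proof}
Put $G=A_5$ and $\Lambda=\Z[G]/(\tr_G)$. A strong Minkowski unit exists if and only if $E_K\cong\Lambda$. The first identity corresponds to $\Theta_P$ for $p=2$. The other two correspond to $\Theta_g$ for $p=3$ and $p=5$, with $g$ an involution. The conditions are thus necessary by Theorem~\ref{theo-genus}.

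Conversely, assume them. Restriction to Sylow subgroups shows that $\Hh^0(H,E_K)=0$, and hence $E_K^H=E_{K^H}$, for every $H$. Up to conjugacy, the three relations above are the only non-zero ones in Theorem~\ref{theo-class}~(iii). So \eqref{isoM} holds at every prime, and $E_K$ is a locally free $\Lambda$-module of rank one.

Such a module is given by an id\`ele of $\Q\otimes\Lambda$, which lifts to an id\`ele of $\Q[G]=\Q\times(\Q\otimes\Lambda)$. Hence $E_K\cong\Lambda\otimes_{\Z[G]}\mathfrak a$ for a locally free ideal $\mathfrak a$ of $\Z[G]$. The locally free class group of $\Z[A_5]$ is trivial (see \cite{EH}), and $\Q[A_5]$ satisfies the Eichler condition. By Jacobinski's cancellation theorem \cite[\S51]{CR}, the ideal $\mathfrak a$ is free, so $E_K\cong\Lambda$.
\end{proof}

\end{document}
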